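\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\unif}{unif}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sco}{sc}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bfseries\sffamily #1}\ }
\newcommand{\state}[2]{\par\medskip\noindent\textsc{#1} {\itshape #2}\par\medskip}
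\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\scshape The uniformity of porosity and evasion ideals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textsf{Abstract.} We prove that the evasion number of the Cantor space can be smaller than the uniformity of its evasion ideal, and that the uniformities and covering numbers of the porosity ideals can differ from those of all evasion ideals on compact product spaces. This answers a question of J\"org Brendle for five of the six inequalities he listed.
\end{quote}

\sect{1. Introduction.}
For a $\sigma$--ideal $\cJ$, let $\unif(\cJ)$ be the least size of a set outside $\cJ$, and $\cov(\cJ)$ the least number of sets from $\cJ$ which cover the underlying space. On $\II=[0,1]$ we have the meager ideal $\cM$, with additivity $\add(\cM)$ and cofinality $\cof(\cM)$, and the $\sigma$--ideal $\cE$ generated by the closed null sets.

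Let $A\subseteq\II$ and $r\in\II$. The \emph{porosity} $p(A,r)$ is the upper limit of $\delta/\eps$ as $\eps\to0^+$, where $\delta$ is the greatest length of an open subinterval of $(r-\eps,r+\eps)$ missing $A$. The \emph{symmetric porosity} $s(A,r)$ is defined in the same way, with $\delta$ now the largest number such that $(r-\eps,r-\eps+\delta)$ and $(r+\eps-\delta,r+\eps)$ both miss $A$. The $\sigma$--ideals $\cP^+$, $\cP$, $\cS^+$, $\cS$ are generated by the sets $A$ which satisfy, respectively,
\[
p(A,r)>0,\qquad p(A,r)=1,\qquad s(A,r)>0,\qquad s(A,r)=1
\]
at every $r\in A$. Of these, $\cS$ is the smallest and $\cP^+$ the largest.

Now let $X=\prod_n g(n)$, where $2\le g(n)<\omega$. An \emph{$X$--predictor} [Bl, Br2] consists of an infinite set $D\subseteq\omega$ and functions $\pi_d:\prod_{n<d}g(n)\to g(d)$ for $d\in D$. It \emph{predicts} $x\in X$ if $x(d)=\pi_d(x\re d)$ for almost all $d\in D$, and is \emph{evaded} by $x$ otherwise. The \emph{evasion number} $\ee_X$ is the least size of a subset of $X$ whose members are not all predicted by one predictor. The \emph{evasion ideal} $\cI_X$ consists of the sets for which countably many predictors suffice.

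Brendle [Br1] computed the additivities and cofinalities of the four porosity ideals. For the two remaining invariants he observed that, when $g$ tends to infinity,
\[
\begin{array}{ll}
\ee_{2^\omega}\le\unif(\cI_{2^\omega})\le\unif(\cP^+),\qquad & \cov(\cP^+)\le\cov(\cI_{2^\omega}),\\[2pt]
\ee_X\le\unif(\cI_X)\le\unif(\cP), & \cov(\cP)\le\cov(\cI_X),
\end{array}
\]
and he asked whether $ZFC$ proves any equalities here. We show that each of the following five inequalities is consistent.
\begin{itemize}
\item[(A)] $\ee_{2^\omega}<\unif(\cI_{2^\omega})$.
\item[(B)] $\unif(\cE)<\unif(\cS)$;\quad $\cov(\cS)<\cov(\cE)$.
\item[(C)] $\unif(\cP^+)<\add(\cM)$;\quad $\cof(\cM)<\cov(\cP^+)$.
\end{itemize}
The main result is (A), proved in section 2. It needs a preservation argument which deals with any single predictor although it must fail for countably many. In section 3 we prove (B) and (C); by (B), all four inequalities between a porosity ideal and an evasion ideal can be strict. We do not decide whether $\ee_X=\unif(\cI_X)$ when $g$ tends to infinity; see section 4.

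Earlier results on the porosity ideals are surveyed in [Re], and lower porosity is treated in [HZ]. The evasion ideal of $\omega^\omega$ is compared with its evasion number in [BS].

\sect{2. Proof of the main result.}
A \emph{forecast} is a pair $a=(d,f)$ with $f:2^d\to2$. We call $d$ its \emph{position}, and say that $y\in2^\omega$ \emph{follows} $a$ if $y(d)=f(y\re d)$. Let $L$ be the set of forecasts. If $F\subseteq2^\omega$ is finite and $d$ is so large that the $y\re d$ ($y\in F$) are distinct, let $\mu_{d,F}$ be the uniform probability measure on the forecasts of position $d$ which are followed by all $y\in F$.

Given $A\subseteq 2^\omega$, call $Z\subseteq L$ \emph{$A$--large} if there is $c>0$ such that every finite subset of $A$ is contained in a finite $F\subseteq A$ with
\[
\limsup_d\mu_{d,F}(Z)>c .
\]
The sets which are not $A$--large form a proper ideal. It contains the finite sets and, for each $y\in A$, the set of forecasts which $y$ does not follow.

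Fix $\ell:\omega\to\omega$ taking every value infinitely often. Let $\CC$ be the $\sigma$--closed forcing of countable partial functions from $2^\omega$ to $\omega$. It adds a colouring $\varphi:2^\omega\to\omega$; put $A_n=\varphi^{-1}\{n\}$. In the extension, let $\LL$ be the following Laver forcing, ordered by inclusion. A condition is a tree $p$ of finite sequences of forecasts with strictly increasing positions. It has a stem, and for each $t\in p$ extending the stem, $\{a;\ t^\frown a\in p\}$ is $A_{\ell(|t|)}$--large. We write $p_t$ for the set of nodes of $p$ comparable with $t$, and $q\le_0p$ if $q\le p$ and the stems agree. As usual:
\begin{itemize}
\item[(L1)] for open dense $D$, every $p$ has some $q\le_0p$ each branch of which contains a node $t$ with $q_t\in D$;
\item[(L2)] every $p$ has some $q\le_0p$ deciding a given sentence.
\end{itemize}
[Call $t$ good if $p_t$ has a $\le_0$--extension of the required kind. A node with a large set of good successors is good. If the stem were bad, we would get a condition consisting, from the stem on, of bad nodes. This condition would have no extension in $D$, respectively none deciding the sentence.]

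Put $\QQ=\CC*\dot\LL$, and let $\langle\PP_\alpha;\ \alpha\le\omega_2\rangle$ be the countable support iteration of $\QQ$ over a model $V$ of $CH$.

\state{Theorem 1.}{$\QQ$ is proper, and $\PP_{\omega_2}$ forces that every $2^\omega$--predictor is evaded by a real from $V$.}

\state{Corollary.}{$\PP_{\omega_2}$ forces $\ee_{2^\omega}=\omega_1$ and $\unif(\cI_{2^\omega})=\omega_2=2^\omega$.}

\head{Proof of Corollary from Theorem 1.}
Under $CH$, $\QQ$ has a dense subset of size $\omega_1$. By the standard facts on proper iterations [Ab], cardinals are preserved, $2^\omega=\omega_2$ in the extension, and any $\omega_1$ reals lie in an intermediate model. Theorem 1 gives $\ee_{2^\omega}=\omega_1$.

Let $\langle(d_k,f_k);\ k\in\omega\rangle$ be the branch added by $\QQ$. For each $n$, the forecasts $(d_k,f_k)$ with $\ell(k)=n$ form a predictor. It predicts every $y\in A_n$, because at these levels we can remove from any condition the successors which $y$ does not follow. So each step puts all earlier reals into a set from $\cI_{2^\omega}$.\done

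\head{Proof of Theorem 1.}
With $d_k$ as above and $d_{-1}=-1$, let
\[
W(n)=\{b\in\omega;\ d_{k-1}<b<d_{k+1}\text{ for some $k$ with }\ell(k)=n\}.
\]
Each $b$ lies in at most two of these sets. We write $W(\beta,n)$ for the set $W(n)$ added at stage $\beta$.

The plan is to keep a real $x$ unpredictable outside one set $W(\beta,n^*)$ for each relevant stage $\beta$, and to choose these sets so that they do not cover the domain of a given predictor. The use of interpretations below follows the pattern of Shelah's preservation theorems (see [Go]). We start with the fact that only countably many reals can influence the measure of a set of forecasts.

\state{Observation 1.}{Let $Z\subseteq L$, let $F\subseteq2^\omega$ be finite, and let $\cU$ be a free ultrafilter on $\omega$. There are a countable $C\subseteq2^\omega$ and a countable $\cU_0\subseteq\cU$ with the following property. For every finite $F'\subseteq2^\omega\setminus C$ and $\theta>0$ there is $J\in\cU_0$ such that $|\mu_{d,F\cup F'}(Z)-\mu_{d,F}(Z)|<\theta$ for all $d\in J$.}

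\head{Proof.}
Under $\mu_{d,F}$, the values $f(\sigma)$ for $\sigma\in2^d\setminus\{y\re d;\ y\in F\}$ are independent fair bits. For a nonempty set $S$ of such $\sigma$ put
\[
\hat Z(S)=\int_Z\prod_{\sigma\in S}(-1)^{f(\sigma)}\,d\mu_{d,F}.
\]
By Bessel's inequality, at most $k^2$ sets $S$ have $|\hat Z(S)|\ge1/k$. Choose $\sigma^k_{d,i}\in 2^d$ ($i<k^3$) listing all members of those which have size at most $k$. Let $y^k_i\in2^\omega$ be the $\cU$--limit of the $\sigma^k_{d,i}$. Let $C$ consist of $F$ and all $y^k_i$, and let $\cU_0$ consist of the sets
\[
J_{k,h}=\{d\ge h;\ \sigma^k_{d,i}\re h=y^k_i\re h\text{ for all }i<k^3\}.
\]
Given $F'$ and $\theta$, take $k\ge|F'|$ with $2^{|F'|}/k<\theta$. Take $h$ such that restriction to $h$ separates the members of $F\cup F'$ from each other, and those of $F'$ from the $y^k_i$. For $d\in J_{k,h}$, the density of $\mu_{d,F\cup F'}$ with respect to $\mu_{d,F}$ is
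\[
\prod_{y\in F'}\bigl(1+(-1)^{f(y\re d)+y(d)}\bigr).
\]
Hence the difference in question is a sum of fewer than $2^{|F'|}$ terms $\pm\hat Z(S)$, each of absolute value below $1/k$.\done

\head{Tight pairs.}
Let $\Lambda=(\omega_2\times\omega)\cup L$. Its \emph{columns} are $L$ and the sets $\{\beta\}\times\omega$. Let $\cT_K$ be the set of functions $\Lambda\to[0,\infty)$ whose sum over each column is at most $K$. It is convex, and compact in the topology of pointwise convergence. Members of the $\cT_K$ ($K\in\omega$) are called \emph{tests}. A set of tests is \emph{bounded} if it is contained in one $\cT_K$, and similarly for a set of tuples of a fixed length. For a tuple $u=(u_0,\dots,u_m)$, $S\subseteq\Lambda$ and $E\subseteq L$ put
\[
\|u\|_S=\sum_{i\le m}\sum_{\xi\in S}|u_i(\xi)|,\qquad \sco_E(u)=\|u_0\|_{L\setminus E}-\|u_0\|_E .
\]
We write $\|u\|$ for $\|u\|_\Lambda$, and $u1_S$ for $u$ with its values outside $S$ replaced by $0$. The \emph{score} $\sco_E$ depends only on the first component. One should think of $E$ as the set of forecasts which $x$ does not follow.

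From now on $N$ is a countable elementary submodel of a large $H(\chi)$ of the universe at hand. Let $O\subseteq N\cap(\omega_2\times\omega)$ and $E\subseteq L$; neither need belong to $N$. Call $(O,E)$ \emph{tight over $N$} if every bounded set of tests $\cD\in N$ satisfying
\[
\text{for each finite }H\subseteq O\cup L\text{ there is }u\in\cD\text{ with }\|u\|_H<1 \tag{$*$}
\]
has a member $u\in N$ with $\|u\|_O<2$ and $\sco_E(u)<2$. Enlarging $E$ preserves tightness.

\state{Observation 2.}{Let $(O,E)$ be tight over $N$. Let $\cD\in N$ be a bounded set of tuples, and let $v$ be a point of its closure with $\|v\|_O<\infty$. For $\eps>0$ and finite $H\subseteq\Lambda\cap N$ there is $u\in\cD\cap N$ with $\|u-v\|_{O\cup H}<\eps$ and $\sco_E(u)<\sco_E(v)+\eps$.}

\head{Proof.}
Take a positive rational $\eta\le\eps/5$. Enlarge $H$ so that $\|v\|_{(O\cup L)\setminus H}<\eta$, and take a rational tuple $r$ on $H$ with $\|v-r\|_H<\eta$. The set $\cD'=\{u\in\cD;\ \|u-r\|_H<\eta\}$ belongs to $N$ and has $v$ in its closure.

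For $u\in\cD'$ let $u^*$ be the test which is $0$ on $H$, $\eta^{-1}\sum_iu_i$ on the rest of $\omega_2\times\omega$, and $\eta^{-1}u_0$ on the rest of $L$. The set of these tests satisfies $(*)$. So some $u\in\cD'\cap N$ has $\|u\|_{O\setminus H}<2\eta$ and $\sco_E(u1_{L\setminus H})<2\eta$. As $\|u-v\|_H<2\eta$, this $u$ works.\done

It follows that tightness is preserved when a point of $N\cap(\omega_2\times\omega)$ is added to $O$. Indeed, if $\cD$ satisfies $(*)$ for the larger set $O'$, compactness gives $v$ in its closure with $\|v\|_{O'\cup L}\le1$, and Observation 2 applies with $H=O'\setminus O$.

\head{States.}
Let $\PP\in N$ be a forcing. Let $\le^*$ be its order; for $\PP=\LL$ we use $\le_0$ instead. Let $\dot u$ be a name for a tuple from a fixed $\cT_K$. A \emph{box} is a set of tuples given by finitely many non-strict rational bounds on coordinates. A tuple $v$ from $\cT_K$ is an \emph{interpretation of $\dot u$ below $p$} if every box which is a neighbourhood of $v$ is forced to contain $\dot u$ by some $q\le^*p$.

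Interpretations exist, by compactness and, for $\LL$, by (L2). They satisfy every closed condition on finitely many coordinates which $p$ forces for $\dot u$. An interpretation below $q\le^*p$ is also one below $p$. A \emph{state} is a triple $(p,\dot u,v)$, where $p,\dot u\in N$ and $v$ is an interpretation of $\dot u$ below $p$ with $\|v\|_O<\infty$.

\state{Observation 3.}{Let $(O,E)$ be tight over $N$, let $(p,\dot u,v)$ be a state, and let $\eps>0$.
\begin{itemize}
\item[\rm(a)] Let $D\in N$ be open dense for $\le^*$, and let $H\subseteq\Lambda\cap N$ be finite. There is a state $(p',\dot u,v')$ with $p'\le^*p$, $p'\in D$ and $v'\in N$, such that
\[
\|v'-v\|_O<\eps,\qquad\sco_E(v')<\sco_E(v)+\eps,\qquad p'\Vdash\|\dot u-v\|_H<\eps .
\]
\item[\rm(b)] Let $\dot\cD\in N$ name a subset of some fixed $\cT_K$. There are $p'\le^*p$ and $v'$ with $\|v'-v\|_O<\eps$ such that

{\rm\sffamily either (I)} $(p',\dot u,v')$ is a state, and for some finite $H\subseteq O\cup L$, $p'$ forces $\|w\|_H\ge1$ for all $w\in\dot\cD$;

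{\rm\sffamily or (II)} there is a state $(p',(\dot w,\dot u),(w,v'))$ with $p'\Vdash\dot w\in\dot\cD$, $\|w\|_O<1+\eps$ and $\sco_E(w)<1+\eps$.
\item[\rm(c)] Suppose $\PP$ is an iteration with initial segment $\PP^0\in N$, and write $p^0$ for the restriction of $p$ to $\PP^0$. There are $p'\le p$ in $N$ and a state $(p'^{\,0},\dot v,v')$ for $\PP^0$ such that $\|v'-v\|_O<\eps$ and $p'^{\,0}$ forces that $\dot v$ is an interpretation of $\dot u$ below $p'$ in the quotient.
\end{itemize}}

\head{Proof.}
(a) Fix a box in $N$ which is a neighbourhood of $v$ and whose members are within $\eps/2$ of $v$ on $H$. Consider the interpretations below those $p'\le^*p$ in $D$ which force $\dot u$ into this box. They form a set in $N$ with $v$ in its closure. Apply Observation 2 and elementarity.

(b) Let $\cD'\in N$ consist of all interpretations of tuples $(\dot w,\dot u)$ below conditions $p'\le^*p$ which force $\dot w\in\dot\cD$. Assume (I) fails. Given finite $H\subseteq O\cup L$ and $0<\delta\le\eps$, apply (a), with error $\delta$, to the conditions deciding whether some $w\in\dot\cD$ has $\|w\|_H<1$. The decision must be positive. So some $(w,v')\in\cD'$ has $\|w\|_H\le1$ and $\|v'-v\|_H\le\delta$. By compactness, the closure of $\cD'$ contains a point $(w,v')$ with $\|w\|_{O\cup L}\le1$ and $\|v'-v\|_O=0$. Observation 2 gives (II).

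(c) Consider all $v'$ which arise in the way described from some $p'\le p$ and $\dot v$. If $p'$ forces $\dot u$ into a box, then $\dot v$ is forced into that box, and $v'$ lies in it. So $v$ is in the closure of the set of these $v'$, and Observation 2 applies.\done

Suppose $\le^*$ is the forcing order. A \emph{round} for $(D,\dot\cD,H)$, with error $\eps$, is an application of (b) followed by an application of (a) to $D\cap D^*$. In case (I) we put $D^*=\PP$. In case (II), $D^*$ is the open dense set of conditions forcing $\|\dot w-r\|_L\le\eps$ for some finitely supported rational $r$. The resulting interpretation of $\dot w$ is then also within $\eps$ of $r$ on $L$, so the resulting condition forces $\sco_E(\dot w)<1+4\eps$.

We shall use the following remark three times.
\begin{itemize}
\item[$(\clubsuit)$] Suppose we go through infinitely many rounds, possibly with other changes of the state in between, and all conditions lie in a generic filter $G$. Let the sets $O$ increase to $O'$, and let the sets $H$ increase and cover $O'$. Suppose that the errors of the rounds and the changes of $v1_O$ in norm add up to less than $\delta\le1/10$.

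Then, for each component, the vectors $v1_O$ form a Cauchy sequence which converges pointwise to $\dot u[G]1_{O'}$. So the latter is within $\delta$ of the first vector. If all names in $N$ for bounded sets of tests are treated, then $(O',E')$ is tight over $N[G]$ for any $E'$ containing the sets $E$ that were used. For in case (I), $\dot\cD[G]$ violates $(*)$, and in case (II), $\dot w[G]$ is the required member.
\end{itemize}

\state{Main Observation.}{Let $(O,E)$ be tight over $N$, let $\beta\in N\cap\omega_2$, let $(p,\dot u,v)$ be a state for $\QQ$, and let $\eps>0$. There are $n^*\in\omega$ and an $(N,\QQ)$--generic $q\le p$ forcing the following. If $O'=O\cup\{(\beta,n^*)\}$, and $E'$ is $E$ together with all forecasts whose position is in $W(n^*)$, then $(O',E')$ is tight over $N[\dot G]$ and $\|\dot u1_{O'}-v1_O\|<\eps$.}

Taking $O=\emptyset$, $E=L$ and $\dot u=0$, we see in particular that $\QQ$ is proper.

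\head{Proof of Main Observation.}
Choose $n^*$ with $\|v\|_{\{(\beta,n^*)\}}<\eps/2$. Then $(O',E)$ is tight over $N$, and from now on states refer to $O'$. All errors below are taken so small that their sum, along any branch of the construction, is less than $\min\{\eps,1\}/10$.

\smallskip\noindent\textsf{Step 1. The colouring.}
By Observation 3(c), pass to a state for $\CC$ whose name $\dot v$ is a $\le_0$--interpretation of $\dot u$ below the $\LL$--coordinate of the condition. Go through rounds treating all dense sets and names from $N$. The union $\varphi_0$ of the conditions has domain $N\cap2^\omega$ and determines $G\cap N$. By $(\clubsuit)$, it forces that $(O',E)$ is tight over $M=N[\varphi]$, and that $\dot v$ is close to $v$ on $O'$.

The structure $(M,\in,O',E)$ is determined by $G\cap N$, up to an isomorphism fixing $N$. Hence the countable family $\mathcal Z$ of subsets of $L$ definable in it from parameters does not depend on $\varphi\supseteq\varphi_0$. For $Z\in\mathcal Z$ and finite $F\subseteq N\cap2^\omega$, choose a free ultrafilter along which $\mu_{d,F}(Z)$ tends to its upper limit, and let $C(Z,F)$ be given by Observation 1. Extend $\varphi_0$ by giving colour $n^*$ to all members of the sets $C(Z,F)\setminus N$. This is the first coordinate of $q$.

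We now work in $V[\varphi]$ below this condition. We have arranged:
\begin{itemize}
\item[$(\dagger)$] if $Z\in\mathcal Z$, $n\ne n^*$, and $F\subseteq M\cap 2^\omega$ and $F'\subseteq A_n\setminus M$ are finite, then
\[
\limsup_d\mu_{d,F\cup F'}(Z)\ge\limsup_d\mu_{d,F}(Z).
\]
\end{itemize}

\noindent\textsf{Step 2. The successors of one node.}
Consider any state $(p,\dot u,v)$ for $\LL$ over $M$ with $v\in M$. Let $t$ be the stem of $p$, $n=\ell(|t|)$, and $K$ the bound of $\dot u$. Let $E^t$ be $E$ plus a finite set, and write $\sco$ for $\sco_{E^t}$. Let $H\subseteq\Lambda\cap M$ be finite and $\delta>0$ rational.

Let $Z_1$ be the set of $a$ with $t^\frown a\in p$ for which $M$ contains an interpretation $u$ of $\dot u$ below $p_{t^\frown a}$ with $\|u-v\|_{O'\cup H}<\delta$. Define $Z_2$ in the same way, requiring in addition $\sco(u)<\sco(v)+\delta$. These requirements can be expressed by finite partial sums, so $Z_2\in\mathcal Z$.

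\state{Claim.}{$Z_1$ is $A_n$--large. If $n\neq n^*$, then so is $Z_2$.}

Take a positive rational $\eta<\delta/24$ so small that
\[
\gamma:=\frac{\delta/2-4\eta}{K+\delta/2}-\frac{8\eta}{\delta}>0 .
\]
We may enlarge $H$ so that $\|v\|_{(O'\cup L)\setminus H}<\eta$. Put $u^-=u1_{\Lambda\setminus H}$. If $\|u-v\|_H<\eta$ and $\|u^-\|_{O'}<\delta/2$, then $u$ meets the requirement for $Z_1$. If also $\sco(u^-)<\delta/2$, it meets the one for $Z_2$.

A \emph{bundle} consists of an $A_n$--large set $Y$ of successors of $t$ in $p$, a constant $c$ witnessing its largeness, and, for each $a\in Y$, an interpretation $u^a$ below $p_{t^\frown a}$ with $\|u^a-v\|_H<\eta$. Given a bundle and a finite $F\subseteq A_n$, we form averages in three stages.
\begin{itemize}
\item If $\mu_{d,F}(Y)>c$, let $\bar u_{d,F}$ be the $\mu_{d,F}$--average of $(u^a)^-$ conditional on $Y$.
\item If $\cU$ is a free ultrafilter with $\lim_{\cU}\mu_{d,F}(Y)>c$, let $\bar u_{\cU,F}=\lim_{\cU}\bar u_{d,F}$.
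\item A \emph{mean} of the bundle is a tuple which, for every finite $F_0\subseteq A_n$, is in the closure of the set of all $\bar u_{\cU,F}$ with $F\supseteq F_0$.
\end{itemize}
Means exist by compactness. For each box which is a neighbourhood of $v$, some $\le_0$--extension of $p$ forces $\dot u$ into it, so there is a bundle with all $u^a$ in that box. Boxes are closed and convex. Hence $v^-$ is in the closure of the set of all means. By Observation 2, we can fix a bundle in $M$ with a mean $\bar u$ satisfying $\|\bar u\|_{O'}<2\eta$ and $\sco(\bar u)<2\eta$. All its $u^a$ are in $M$.

Let $F_0\subseteq A_n$ be finite, and put $F'=F_0\setminus M$. A second application of Observation 2 gives $\cU,F\in M$ with $F_0\cap M\subseteq F\subseteq A_n$, $\|\bar u_{\cU,F}\|_{O'}<3\eta$ and $\sco(\bar u_{\cU,F})<3\eta$. A third application shows:
\begin{itemize}
\item[$(\ddagger)$] for $J\in\cU\cap M$ and $\theta>0$, infinitely many $d\in J$ satisfy
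\[
\mu_{d,F}(Y)>c,\qquad\|\bar u_{d,F}-\bar u_{\cU,F}\|_{O'}<\theta,\qquad\sco(\bar u_{d,F})<3\eta+\theta .
\]
\end{itemize}

First let $n\ne n^*$. Take $d$ as in $(\ddagger)$ for $\theta=\eta$, and condition $\mu_{d,F}$ on $Y$. The event $\|(u^a)^-\|_{O'}\ge\delta/2$ has probability at most $8\eta/\delta$. Scores are at least $-K$, so the event $\sco((u^a)^-)<\delta/2$ has probability at least $(\delta/2-4\eta)/(K+\delta/2)$. Thus $\mu_{d,F}(Z_2)\ge c\gamma$ for infinitely many $d$. By $(\dagger)$, $\limsup_d\mu_{d,F\cup F'}(Z_2)\ge c\gamma$. Since $F\cup F'\supseteq F_0$ and $c\gamma$ does not depend on $F_0$, the set $Z_2$ is large.

Now let $n$ be arbitrary. Choose $\theta>0$ with $2^{|F'|}\cdot8\theta/\delta<c/12$, and a finite $H'\subseteq O'$ with $\|\bar u_{\cU,F}\|_{O'\setminus H'}<\theta$. The set
\[
Y'=\{a\in Y;\ \|(u^a)^-\|_{H'}<\delta/4\}
\]
belongs to $M$. As $12\eta/\delta<1/2$, Markov's inequality gives $\lim_{\cU}\mu_{d,F}(Y')>c/2$. Apply Observation 1 inside $M$ to $Y'$, $F$ and $\cU$. The countable sets it provides are subsets of $M$, and $F'$ is disjoint from $M$. So there is $J\in\cU\cap M$ with $\mu_{d,F\cup F'}(Y')>c/3$ for all $d\in J$. For $d\in J$ as in $(\ddagger)$,
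\[
\mu_{d,F}\{a\in Y;\ \|(u^a)^-\|_{O'\setminus H'}\ge\delta/4\}\le8\theta/\delta .
\]
Since $\mu_{d,F\cup F'}\le2^{|F'|}\mu_{d,F}$, we get $\mu_{d,F\cup F'}(Z_1)>c/3-c/12=c/4$ for infinitely many $d$. Again the bound does not depend on $F_0$. This proves the Claim.

\smallskip\noindent\textsf{Step 3. The tree.}
We build the second coordinate $T$ of $q$, starting from the state for $\LL$ given by Step 1. To each node $t$ extending the stem we attach a state $(p^t,\dot u^t,v^t)$ over $M$, where $p^t$ has stem $t$ and $v^t\in M$, and a set $E^t$ which is $E$ plus a finite set.

A \emph{move} from $t$, with error $\delta$, is the following. If $\ell(|t|)\ne n^*$, the successors of $t$ are the $a\in Z_2$. To $t^\frown a$ we attach $p^t_{t^\frown a}$, an interpretation $u$ witnessing $a\in Z_2$, and the set $E^t$.

If $\ell(|t|)=n^*$, choose $h$ above all positions in $t$ such that $v^t_0$ has mass less than $\delta/3$ on the forecasts of position $\ge h$. Use $Z_1$ in place of $Z_2$, with $\delta/3$ in place of $\delta$ and with $H$ the set of forecasts of position $<h$. For a successor $a$ with witness $u$, choose $h'>h$ such that $u_0$ has mass less than $\delta/3$ on the forecasts of position $>h'$. Obtain $E^{t^\frown a}$ by adding to $E^t$ all forecasts with position in $[h,h']$. At the next move, discard the finitely many successors of position $\le h'$. This ensures $[h,h']\subseteq W(n^*)$.

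In both cases the set of successors is large, and
\[
\|u-v^t\|_{O'}<\delta,\qquad\sco_{E^{t^\frown a}}(u)<\sco_{E^t}(v^t)+\delta .
\]

Let $D_j$ and $\dot\cD_j$ list the open dense subsets of $\LL$ and the names for bounded sets of tests in $M$. Let finite sets $H_j$ increase to $O'$. Along each branch we go through rounds $j=0,1,\dots$, modified as follows. At the node $t$ where round $j$ begins, apply Observation 3(b) to $\dot\cD_j$, using the pair $(O',E^t)$, and define $D^*$ as before. Apply Observation 3(a), with $H_j$, to the set of conditions which satisfy the conclusion of (L1) for $D_j\cap D^*$. Then make at least one move, and keep moving until the current condition is in $D_j\cap D^*$. On every branch this happens after finitely many moves, and there round $j+1$ begins.

The score is controlled throughout the moves. So in case (II), the condition at the node $t'$ where the round ends forces $\sco_{E^{t'}}(\dot w)<2$, just as in an ordinary round.

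The tree $T$ is a condition, and $T_t\le p^t$ for all $t$ extending its stem. Along the generic branch all rounds are completed, because well--foundedness is absolute. Along this branch the $p^t$ lie in the generic filter and the $E^t$ are subsets of $E'$. Hence $T$ is $(M,\LL)$--generic, and $(\clubsuit)$ yields the Main Observation.\done

\head{The iteration.}
Fix $N\in V$ containing the iteration, and fix $x\in2^\omega\cap V$. For a set $O$ of pairs, let $E(O)$ consist of the forecasts which $x$ does not follow, together with those whose position is in $\bigcup_{(\beta,n)\in O}W(\beta,n)$. In $V[G_\alpha]$, call $O$ \emph{good at $\alpha$} if $O\subseteq\alpha\times\omega$ and $(O,E(O))$ is tight over $N[G_\alpha]$.

\state{Observation 4.}{Let $\beta\le\alpha\le\omega_2$ be in $N$, and let $\eps>0$. Let $q$ be $(N,\PP_\beta)$--generic and force that $\dot O$ is good at $\beta$ and that $(\dot p,\dot u,\dot v)$ is a state over $N[\dot G_\beta]$ for $\PP_\alpha/\dot G_\beta$. Then there are a name $\dot O'$ and an $(N,\PP_\alpha)$--generic $q'$ with $q'\re\beta=q$ which forces that $\dot p\in\dot G_\alpha$, that $\dot O'\supseteq\dot O$ is good at $\alpha$, and that $\|\dot u1_{\dot O'}-\dot v1_{\dot O}\|<\eps$.}

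\head{Proof.}
We use induction on $\alpha$; the case $\alpha=\beta$ is trivial.

Let $\beta\le\gamma<\alpha$ with $\gamma\in N$. Apply Observation 3(c) in $V[G_\beta]$, and then the induction hypothesis for $\gamma$. This continues $q$ to an $(N,\PP_\gamma)$--generic condition. It also yields, in $V[G_\gamma]$, a good superset of $O$ and a state for $\PP_\alpha/G_\gamma$ with the same name $\dot u$ and a stronger condition. The change of $v1_O$ is as small as we like. Call this \emph{advancing to $\gamma$}.

If $\alpha=\gamma+1$, advance to $\gamma$ and apply the Main Observation in $V[G_\gamma]$.

If $\alpha$ is a limit, take $\beta=\beta_0<\beta_1<\cdots$ cofinal in $N\cap\alpha$. List the open dense subsets $D_j$ of $\PP_\alpha$ and the $\PP_\alpha$--names $\dot\cD_j$ for bounded sets of tests which lie in $N$. Let finite sets $H_j$ increase to $(N\cap\alpha)\times\omega$. At step $j$, perform in $V[G_{\beta_j}]$ a round for $(D_j,\dot\cD_j,H_j)$ in the quotient $\PP_\alpha/G_{\beta_j}$, and then advance to $\beta_{j+1}$. Use errors with sum less than $\min\{\eps,1\}/10$.

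We obtain $(N,\PP_{\beta_j})$--generic conditions $q_j$ with $q_{j+1}\re\beta_j=q_j$, and names $\dot p_j$ for a decreasing sequence in $\PP_\alpha\cap N$ with $q_j\Vdash\dot p_j\re\beta_j\in\dot G_{\beta_j}$. As in the proof that properness is preserved [Ab], the condition $q'=\bigcup_jq_j$, taken to be trivial on the remaining coordinates, forces all $\dot p_j$ into $\dot G_\alpha$. So it is generic, and $(\clubsuit)$ gives the rest.\done

\head{Conclusion.}
Let $p\in\PP_{\omega_2}$, and let $(\dot D,\dot\pi)$ name a predictor. Let $\dot{\cU}$ name a free ultrafilter containing $\dot D$. Let $\dot u$ name the characteristic function of $\{(\beta,n);\ W(\beta,n)\in\dot{\cU}\}$; it is a member of $\cT_2$. Take $N$ containing these objects, and take $x\in2^\omega\cap V$ Cohen over $N$.

We check that $\emptyset$ is good at $0$. Let $\cD\in N$ satisfy $(*)$, and let $\sigma\in2^h$. Choose $u\in\cD\cap N$ with mass less than $1$ on the forecasts of position $<h$. Choose $h'>h$ such that $u$ has mass less than $1$ on those of position $\ge h'$. For a uniformly random extension of $\sigma$ to length $h'$, the forecasts with position in $[h,h')$ contribute $0$ to the expected score. Hence some extension of $\sigma$ guarantees a score below $2$. By genericity, $\cD\cap N$ has a member $u$ with $\sco_{E(\emptyset)}(u)<2$.

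Apply Observation 4 with $\beta=0$, $\alpha=\omega_2$ and any interpretation of $\dot u$ below $p$. In a generic extension with $p\in G$ we get a set $O$ which is good at $\omega_2$ and has $\|\dot u[G]\|_O<1$. So no $W(\beta,n)$ with $(\beta,n)\in O$ belongs to $\cU$.

For $b\in D$ let $u^b\in\cT_4$ be twice the characteristic function of
\[
\{(b,\pi_b)\}\cup\{(\beta,n);\ b\in W(\beta,n)\}.
\]
Fix $m\in\omega$. The set $\{u^b;\ b\in D\setminus m\}$ belongs to $N[G]$. It satisfies $(*)$, since infinitely many $b\in D$ avoid any given finitely many $W(\beta,n)$ with $(\beta,n)\in O$. So some $b\in D\setminus m$ has $\|u^b\|_O<2$ and $\sco_{E(O)}(u^b)<2$. By the first inequality, $b$ lies in no $W(\beta,n)$ with $(\beta,n)\in O$. By the second, $(b,\pi_b)\in E(O)$. Therefore $x(b)\ne\pi_b(x\re b)$. As $m$ was arbitrary, $x$ evades the predictor, and Theorem 1 is proved.\done

\sect{3. Porosity ideals and evasion ideals.}
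The remaining results use finite support iterations.

\state{Theorem 2.}{Each of the four inequalities in {\rm(B)} and {\rm(C)} is consistent with $ZFC$.}

\state{Corollary.}{It is consistent that $\unif(\cI_X)<\unif(\cJ)$ for all $X$ and all $\cJ\in\{\cP,\cP^+,\cS,\cS^+\}$. It is also consistent that $\cov(\cJ)<\cov(\cI_X)$ for all these $X$ and $\cJ$.}

\head{Proof of Corollary from Theorem 2.}
The reals predicted by a given predictor form a countable union of closed null subsets of $X$. So the Cantor expansion $X\to\II$ maps sets from $\cI_X$ to sets from $\cE$. Hence $\unif(\cI_X)\le\unif(\cE)$ and $\cov(\cE)\le\cov(\cI_X)$. Now use (B).\done

\head{Proof of Theorem 2.}
Let $\cJ$ be $\cE$ or $\cP^+$. For closed $K\subseteq\II$, let $K^{\cE}$ be $K$ if $K$ is null and $\emptyset$ otherwise, and let $K^{\cP^+}=\{y\in K;\ p(K,y)>0\}$. The sets $K^{\cJ}$ generate $\cJ$. Following the method of [JS], call a forcing \emph{$\cJ$--good} if, for every name $\dot K$ for a closed set, the ground model set
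\[
\{x\in\II;\ \text{some condition forces }x\in\dot K^{\cJ}\}
\]
belongs to $\cJ$.

Finite support iterations of $\cJ$--good ccc forcings are $\cJ$--good. Successor steps and limits of uncountable cofinality are immediate. At a limit $\alpha=\sup_n\alpha_n$, define $K_n$ in $V[G_{\alpha_n}]$ by removing from $\II$ each rational open interval which some condition of the quotient forces to miss $\dot K$. The quotient forces $K_n\subseteq\dot K$. If $p\in\PP_{\alpha_n}$ forces $x\in\dot K^{\cJ}$, then $p$ forces $x\in\dot K_n$, and hence, by absoluteness, $x\in\dot K_n^{\cJ}$. Apply the induction hypothesis to the names $\dot K_n$.

As ground model take the extension of a model of $CH$ by $\omega_2$ Cohen reals. Every meager set contains only countably many of them. After a $\cJ$--good forcing, this is still true of every set from $\cJ$, so that $\unif(\cJ)=\omega_1$ and $\cov(\cJ)\ge\omega_2$.

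\smallskip\noindent\textsf{Case 1. $\cJ=\cE$.}
We use the natural forcing which adds holes around given reals, with measures as side conditions. A condition is a pair $(h,R)$. Here $h$ is a finite family of pairwise disjoint closed intervals with rational endpoints, and $R$ is a finite set of finite Borel measures on $\II$ with $\rho(\bigcup h)<1$ for all $\rho\in R$. Extension is by enlarging both coordinates. Conditions with the same $h$ are compatible, so the forcing is $\sigma$--centered.

Let $C$ be $\II$ minus the generic intervals. Suppose the Dirac measure at $y$ belongs to $R$. Then $(h,R)$ forces $y\in C$. Small punctured neighbourhoods of $y$ miss $\bigcup h$ and have small measure for all $\rho\in R$. So, given $\eta>0$, for all small $\eps$ we can add to $h$ two intervals covering $[y-\eps,y-\eta\eps]$ and $[y+\eta\eps,y+\eps]$. By density, $(h,R)$ forces $s(C,y)=1$. It follows that any $\omega$ consecutive steps of a finite support iteration put all earlier reals into a set from $\cS$. Thus $\unif(\cS)=\omega_2$ after $\omega_2$ steps, and $\cov(\cS)=\omega_1$ after $\omega_1$ steps.

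It remains to prove that the forcing is $\cE$--good. We combine averaging with a compactness argument of the kind used in [Mi]. We may assume that $\dot K$ is forced to be null. Fix $h$ and $m\ge1$. Consider the pairs $(x,R)$ such that $(h,R)\Vdash x\in\dot K$, the measures in $R$ have total mass at most $m$, and $\rho(\bigcup h)\le1-1/m$ for all $\rho\in R$. Let $\rho_R$ be the sum of these measures, restricted to $\II\setminus\bigcup h$. Let $\Gamma$ be the closure of the set of pairs $(x,\rho_R)$, using the weak$^*$ topology for measures. It is compact, and so is its projection $Z_{h,m}$ to $\II$. It suffices to show that $Z=Z_{h,m}$ is null.

Suppose it has Lebesgue measure $z>0$. Choose a Borel map $x\mapsto\rho_x$ on $Z$ with $(x,\rho_x)\in\Gamma$, and let $\bar\rho$ be the restriction of $z^{-1}\int_Z\rho_x\,dx$ to $\II\setminus\bigcup h$. Some $(h',R')\le(h,\{2m\bar\rho\})$ forces $\dot K\subseteq U$, where $U$ is a finite union of closed intervals of measure less than $z/2$. The set $B=\bigcup(h'\setminus h)$ is closed and disjoint from $\bigcup h$, and $\bar\rho(B)<1/(2m)$. By Markov's inequality there is $x\in Z\setminus U$ with $\rho_x(B)<1/m$.

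The requirements $x\notin U$ and $\rho(B)<1/m$ are open. So one of the original pairs $(x',R)$ has $x'\notin U$ and $\rho_R(B)<1/m$. Then $(h',R\cup R')$ is a condition forcing $x'\in\dot K\subseteq U$, a contradiction. This proves (B).

\smallskip\noindent\textsf{Case 2. $\cJ=\cP^+$.}
We use the tree version of Hechler forcing: conditions are trees in $\omega^{<\omega}$ in which every node extending the stem has cofinitely many successors. Its finite support iteration gives $\add(\cM)=\omega_2$ after $\omega_2$ steps, and $\cof(\cM)=\omega_1$ after $\omega_1$ steps. We show that it is $\cP^+$--good, adapting the analysis of names from [BD] which was applied to predictors in [Br2].

Given $x$ and $c$, call an open dyadic interval $I$ of length $|I|\le1$ \emph{near} if its distance from $x$ is at most $c|I|$. Then $p(K,x)>0$ iff, for some $c$, infinitely many near intervals miss $K$.

Fix $\dot K$. Say that $t\in\omega^{<\omega}$ \emph{favours} an open dyadic interval $I$ if no condition with stem $t$ forces $I\cap\dot K\ne\emptyset$. If $t$ does not favour $I$, then only finitely many $t^\frown j$ do. Let $K_{t,n}$ be $\II$ minus all intervals favoured by $t$ or by some $t^\frown j$ with $j\ge n$. Let $x$ lie in none of the sets $K_{t,n}^{\cP^+}$. Suppose that, for some $c$, a condition $T$ forces that $x\in\dot K$ and that infinitely many near intervals miss $\dot K$.

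No $t\in T$ extending the stem favours an interval containing $x$. So for each such $t$ there is $n$ with $x\in K_{t,n}$. By the choice of $x$, the nodes $t$ and $t^\frown j$ ($j\ge n$) together favour only finitely many near intervals. In particular, the near intervals favoured by the stem form a finite set $\mathcal H$. Moreover, if $t$ favours no near interval outside $\mathcal H$, then the same holds for almost all $t^\frown j$.

Hence there is $T'\le T$ in which no node extending the stem favours a near interval outside $\mathcal H$. But some $T''\le T'$ forces such an interval to miss $\dot K$, and the stem of $T''$ favours it. This contradiction proves (C).\done

\sect{4. A remark and a question.}
The following fact restricts the possible models for (A). Its proof follows the one for the splitting number in [KW]; compare also [BS].

\state{Proposition.}{$\min\{\cov(\cM),\unif(\cI_{2^\omega})\}\le\ee_{2^\omega}$.}

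\head{Proof.}
Let $F\subseteq2^\omega$ have size below the minimum. For any infinite $D$, the restrictions $x\re D$ ($x\in F$) form a set in the evasion ideal of $2^D$. So we can recursively find predictors $\pi^\sigma$ with domains $D_\sigma$ ($\sigma\in\omega^{<\omega}$) such that $D_{\sigma^\frown n}\subseteq D_\sigma$ and, for each $\sigma$, every $x\in F$ is predicted by some $\pi^{\sigma^\frown n}$. Since $|F|<\cov(\cM)$, there is $z\in\omega^\omega$ such that every $x\in F$ is predicted by some $\pi^{z\re k}$.

Let $D$ be an infinite set almost contained in all $D_{z\re k}$, and list the pairs $(k,m)$ with $D\setminus m\subseteq D_{z\re k}$. At $d\in D$, use $\pi^{z\re k}$ for the first pair $(k,m)$ such that $m\le d$ and this predictor made no error on $D\cap[m,d)$. If there is no such pair, predict $0$. For each $x\in F$ the pair used is eventually constant, so the new predictor predicts $x$.\done

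Thus $\cov(\cM)=\omega_1$ in the model of section 2. Also, (A) fails whenever $\unif(\cM)\le\cov(\cM)$, and so it cannot be forced by a finite support iteration of nontrivial ccc forcings of limit length.

The proof of Theorem 1 uses that conditioning on one more real multiplies probabilities by a bounded factor. This enters in Observation 1 and at the end of the Claim, and it fails for unbounded alphabets. So one of Brendle's inequalities remains: if $g$ tends to infinity and $X=\prod_ng(n)$, must $\ee_X=\unif(\cI_X)$?

\bigskip\bigskip
\centerline{\sffamily References}
\medskip
\begin{itemize}
\item[{[Ab]}] \textsc{U. Abraham,} \textit{Proper forcing,} in: Handbook of Set Theory, Springer, 2010, 333--394.
\item[{[BD]}] \textsc{J. Baumgartner and P. Dordal,} \textit{Adjoining dominating functions,} J. Symbolic Logic 50 (1985), 94--101.
\item[{[Bl]}] \textsc{A. Blass,} \textit{Cardinal characteristics and the product of countably many infinite cyclic groups,} J. Algebra 169 (1994), 512--540.
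\item[{[Br1]}] \textsc{J. Brendle,} \textit{The additivity of porosity ideals,} Proc. Amer. Math. Soc. 124 (1996), 285--290; arXiv:math/9309206.
\item[{[Br2]}] \textsc{J. Brendle,} \textit{Evasion and prediction --- the Specker phenomenon and Gross spaces,} Forum Math. 7 (1995), 513--541; arXiv:math/9309204.
\item[{[BS]}] \textsc{J. Brendle and S. Shelah,} \textit{Evasion and prediction II,} J. London Math. Soc. (2) 53 (1996), 19--27; arXiv:math/9407207.
\item[{[Go]}] \textsc{M. Goldstern,} \textit{Tools for your forcing construction,} in: Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 305--360.
\item[{[HZ]}] \textsc{M. Hru\v s\'ak and O. Zindulka,} \textit{Cardinal invariants of monotone and porous sets,} J. Symbolic Logic 77 (2012), 159--173.
\item[{[JS]}] \textsc{H. Judah and S. Shelah,} \textit{The Kunen--Miller chart,} J. Symbolic Logic 55 (1990), 909--927.
\item[{[KW]}] \textsc{A. Kamburelis and B. W\c eglorz,} \textit{Splittings,} Arch. Math. Logic 35 (1996), 263--277.
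\item[{[Mi]}] \textsc{A. Miller,} \textit{Some properties of measure and category,} Trans. Amer. Math. Soc. 266 (1981), 93--114.
\item[{[Re]}] \textsc{M. Repick\'y,} \textit{Cardinal invariants related to porous sets,} in: Set Theory of the Reals, Israel Math. Conf. Proc. 6 (1993), 433--438.
\end{itemize}

\end{document}
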